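\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\at}{\mathord{@}}
\newcommand{\cell}[2]{\langle #1:#2\rangle}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ld}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rf}{\mathit{ref}\,}
\newcommand{\rd}{\mathord{!}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\op}{\mathit{op}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\New}{\mathit{New}}
\newcommand{\call}{\mathsf{call}\,}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\Send}{\mathit{Send}}
\newcommand{\Recv}{\mathit{Recv}}
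\newcommand{\Match}{\mathit{Match}}
\newcommand{\qin}{q^{\mathrm{in}}}
\newcommand{\qout}{q^{\mathrm{out}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\MV}{\mathcal{V}}
\DeclareMathOperator{\dom}{dom}

\title{Fully Abstract Intersection Types for a Computational\\
$\lambda$-Calculus with ML References}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an intersection type system for an untyped computational
$\lambda$-calculus with the references of ML: locations are created
dynamically, can be compared and shared, and may hold functions or other
locations. Arrow types carry the times of a call and of its return, and the
store is described in an ordered abelian group, where accesses to private
locations cancel. We prove that one typing characterizes convergence, and that
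the contextual preorder is inclusion between sets of explicitly described
observable typings. Full abstraction extends to the calculus with any signature
of finitary algebraic operations, for every observation that sums weights over
terminating executions. This covers nondeterminism, probability, cost, output
and their combinations. We also show that no model obtained from a monad on
Scott domains is fully abstract for this calculus.
\end{abstract}

\section{Introduction}

Intersection types describe the behaviour of a program by finite,
syntax-directed means. For the pure $\lambda$-calculus they have long been used
to characterize termination and to present denotational models \cite{BCD}.
Mutable references have been hard to fit into this picture. Davies and Pfenning
found that the usual rules become unsound in the presence of ML reference
types, and the systems that restore soundness \cite{DP,DGR} guarantee safety
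without characterizing behaviour.

De'Liguoro and Treglia \cite{dLT,dLT2} obtained an exact system by starting
from Moggi's monads \cite{Moggi}. They solve $D\cong[D\to TD]$ for a state monad
$T$, read the types off the solution, and prove that a closed term converges
precisely when it has a certain type. Their store is global: locations are not
values, and can be neither created nor aliased. Later systems count
steps~\cite{AKR}, or treat algebraic operations~\cite{GTV} and
handlers~\cite{CDS}, but not allocation. This leaves two questions. Is there an
exact intersection type system for references as they occur in ML? And can its
types tell when one term may replace another in every context?

The obstacle is private state. Types that list the contents of all locations
separate programs that no context can tell apart. We show that a better monad
would not help: whatever $T$ is, a model over the continuous function space
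$[D\to TD]$ is not fully abstract.

We answer both questions positively with types of a different kind. An
intersection lists all the uses of a function, each with the time of its call
and of its return. No store is passed around. Instead, an access to a location
subtracts a time-stamped cell from an element of a free abelian group, the
\emph{balance}, and adds a later one. The balance of a term is the sum of those
of its parts, so a write and the next read cancel even when they belong to
different calls. A location that has disappeared from the judgment can then be
hidden. For the calculus without further effects we obtain
\begin{align*}
P\text{ converges} &\iff\ \vdash P;[I]:1\to\omega\at2\mid 0,\\
V\text{ contextually approximates }V' &\iff
 \text{every observable typing of $V$ is a typing of $V'$},
\end{align*}
where $P$ is a program and $V,V'$ are closed abstractions. The main result,
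Theorem~\ref{thm:fa}, proves the second equivalence for open terms and in a
weighted form that accommodates algebraic operations. To our knowledge, this is
the first intersection type system that characterizes either convergence or
contextual equivalence in the presence of ML references.

\paragraph{Contents.}
Sections~\ref{sec:syntax} and~\ref{sec:op} define the calculus and its
contextual preorder, and Section~\ref{sec:types} the type system.
Section~\ref{sec:interp} singles out the observable typings and interprets them
in a machine adapted from Laird's trace semantics~\cite{Laird}.
Section~\ref{sec:inv} proves that typings are invariant under the transitions
of this machine, which yields the characterization theorem of
Section~\ref{sec:char}. Full abstraction is proved in Section~\ref{sec:fa}, and
the negative result in Section~\ref{sec:nogo}. Section~\ref{sec:related}
compares our results with earlier work. No earlier result is needed in the
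proofs; Section~\ref{sec:nogo} uses the definitions of monad and Scott
continuity.

\section{An untyped $\lambda$-calculus with references}\label{sec:syntax}

Fix countably many locations $\ell$ and a countable, possibly empty, signature
$\Sigma$ of operation symbols with finite arities.

\begin{definition}[Term syntax]
Values and computations are given by
\begin{align*}
U,V,W&::=x\mid\ell\mid\lambda x.M\\
M,N&::=[V]\mid M\star V\mid\rf V\mid\rd V\mid V:=W\mid\eq(V,W,M,N)
 \mid\op(M_1,\dots,M_n)
\end{align*}
where $\op\in\Sigma$ has arity $n$. A \emph{source term} contains no locations.
A \emph{program} is a closed source computation.
\end{definition}

As in \cite{dLT}, $[V]$ returns $V$, and $M\star V$ passes the result of $M$ to
$V$. We write $x\leftarrow M;N$ for $M\star\lambda x.N$, and $M;N$ when $x$ is
unused. We write $VW$ for $[W]\star V$, and $MW$ for $x\leftarrow M;xW$ with
$x$ fresh. Put $I=\lambda x.[x]$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

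The calculus of \cite{dLT} can be translated into this one. Each of its global
locations $\ell$ becomes a variable $r_\ell$, bound at the start to a reference
that holds a location, as a mark for ``unset''. Then $\mathit{set}_\ell(V,M)$
becomes $r_\ell:=V;M$, and $\mathit{get}_\ell(\lambda x.M)$ becomes
$x\leftarrow\rd r_\ell;\eq(x,x,\Omega,M)$.

\section{Operational semantics}\label{sec:op}

A \emph{heap} $h$ is a finite map from locations to values. A \emph{frame} is a
context $E::=\square\mid E\star V$, and $E\{M\}$ denotes plugging. An
\emph{action} is a pair $\op_k$ of an operation and one of its argument
positions. We also reduce open terms. Their free variables, called
\emph{names}, stand for unknown functions.

\begin{definition}[Reduction]
Reduction is the closure under frames of the rules
\[
\begin{array}{rcll}
([V]\star\lambda x.M,\ h)&\to&(M[V/x],\ h)\\
(\rf V,\ h)&\to&([\ell],\ h[\ell\mapsto V])&\ell\text{ fresh}\\
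(\rd\ell,\ h)&\to&([h(\ell)],\ h)&\ell\in\dom h\\
(\ell:=V,\ h)&\to&([\ell],\ h[\ell\mapsto V])&\ell\in\dom h\\
(\eq(V,W,M_1,M_2),\ h)&\to&(M_k,\ h)\\
(\op(M_1,\dots,M_n),\ h)&\to&(M_k,\ h)&\text{performing the action }\op_k.
\end{array}
\]
In the rule for $\eq$, $k=1$ if $V$ and $W$ are the same location, and $k=2$
otherwise. For a program $P$ and a word $u$ of actions, $P\Downarrow_u$ means
that $(P,\emptyset)$ reduces to some $([V],h)$ performing $u$.
\end{definition}

\begin{definition}[Contextual preorder]\label{def:obs}
An \emph{observation} is a function $\wt$ from words of actions to a
commutative monoid $R$ that is a dcpo with least element $0$ and
Scott-continuous addition. Set
\[\obs(P)=\sum_{u\,:\,P\Downarrow_u}\wt(u).\]
For source computations, $M\lesssim N$ holds if
$\obs(C\{M\})\le\obs(C\{N\})$ for every context $C$ such that both terms are
programs. The associated equivalence is $\approx$.
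\end{definition}

Infinite sums are suprema of finite ones, so they are monotone and may be
regrouped. Nothing is assumed about $\wt$. Ordinary or may-convergence is the
case $R=(\{0<1\},\max)$ and $\wt=1$. For a fair coin, $R=[0,\infty]$ and
$\wt(u)=2^{-|u|}$ give the probability of termination. Other choices give the
least cost, the set of possible outputs, or the distribution of the outputs of
terminating executions.

\section{Intersection type assignment system}\label{sec:types}

\emph{Times} $t$ are non-negative rational numbers.

\begin{definition}[Types and subtyping]
Value types, timed types and computation types are
\[
\delta::=\ell\ \Big|\ \bigwedge_{j\in J}(\kappa_j\to\kappa'_j)
\qquad\quad \kappa::=\delta\at t\qquad\quad\tau::=t\to\kappa .
\]
An intersection is a finite multiset, and $\omega$ is the empty one. Subtyping
is defined inductively by $\ell\le\ell$ and
\[
\frac{\chi_j\le\kappa_j\quad\kappa'_j\le\chi'_j\quad(j\in J)}
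 {\bigwedge_{J}(\kappa_j\to\kappa_j')\le\bigwedge_{J}(\chi_j\to\chi_j')}
\qquad
\frac{\delta\le\delta'\quad t\le t'}{\delta\at t\le\delta'\at t'}
\qquad
\frac{t'\le t\quad\kappa\le\kappa'}{t\to\kappa\le t'\to\kappa'} .
\]
The \emph{shape} of $\ell$ is $\ell$, and that of an intersection is $\omega$.
The types $\ell$ and $\omega$ are \emph{inert}; $\iota$ ranges over them. The
operation $\wedge$ is defined on types of equal shape, by multiset union and
$\ell\wedge\ell=\ell$.
\end{definition}

Subtyping is a preorder which only allows delays. It preserves shapes and the
number of conjuncts, so an inert type is comparable only with itself. Note that
$\omega$ is not a top type: it is the type of a function that is never called.

\begin{definition}[Balances]
A \emph{cell} is an expression $\cell\ell{\delta\at t}$. It is \emph{inert} if
$\delta$ is. We put $\cell\ell\kappa\le\cell\ell{\kappa'}$ when
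$\kappa\le\kappa'$. A \emph{balance} $\sigma$ is an element of the free abelian
group generated by the cells, the symbols $\nu\ell$, and the timed actions
$a\at t$. We put $\sigma\le\sigma'$ when $\sigma'-\sigma$ is a finite sum of
elements of the forms $c'-c$, for cells $c\le c'$, and $-c$, for an inert
cell $c$.
\end{definition}

This preorder is compatible with addition and affects only the coefficients of
cells. A location \emph{occurs} in a balance if it occurs in a generator with
nonzero coefficient. For a finite multiset $H$ of locations,
$\nu H=\sum_{\ell\in H}\nu\ell$.

\begin{definition}[Type assignment system]
A context $\Gamma$ is a finite map from variables to value types. Contexts with
the same domain and shapes are intersected pointwise, and $\Delta$ ranges over
contexts of inert types. Judgments $\Gamma\vdash Q:\varphi\mid\sigma$ assign a
value type to a value or a computation type to a computation, whose free
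variables lie in $\dom\Gamma$. The rules are in Figure~\ref{fig:rules}.

The rules $(\mathit{ref})$, $(\mathit{get})$, $(\mathit{set})$ and $(\op)$ are
\emph{timed}, with \emph{interval} $[t,t')$. The \emph{size} of a derivation is
the number of its timed rules plus the number of its rules $(\star)$ and
$(\eq)$.
\end{definition}

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{\Delta,x:\delta\vdash x:\delta\mid0}\,(\mathit{var})
\qquad
\frac{}{\Delta\vdash\ell:\ell\mid0}\,(\mathit{loc})
\\[2mm]
\frac{\Gamma_j,x:\delta_j\vdash M:t_j\to\kappa_j\mid\sigma_j\quad(j\in J)}
 {\Delta\wedge\bigwedge_J\Gamma_j\vdash\lambda x.M:
  \bigwedge_J(\delta_j\at t_j\to\kappa_j)\mid\sum_J\sigma_j}\,(\lambda)
\\[2mm]
\frac{\Gamma\vdash V:\delta\mid\sigma}
 {\Gamma\vdash[V]:t\to\delta\at t\mid\sigma}\,(\mathit{unit})
\qquad
\frac{\Gamma\vdash M:t\to\kappa\mid\sigma\qquad
      \Gamma'\vdash V:\kappa\to\kappa'\mid\sigma'}
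 {\Gamma\wedge\Gamma'\vdash M\star V:t\to\kappa'\mid\sigma+\sigma'}\,(\star)
\\[2mm]
\frac{\Gamma\vdash V:\delta\mid\sigma}
 {\Gamma\vdash\rf V:t\to\ell\at t'\mid
  \sigma+\nu\ell+\cell\ell{\delta\at t'}}\,(\mathit{ref})
\\[2mm]
\frac{\Gamma\vdash V:\ell\mid\sigma}
 {\Gamma\vdash\rd V:t\to\delta\at t'\mid
  \sigma-\cell\ell{(\delta\wedge\delta')\at t}+\cell\ell{\delta'\at t'}}
  \,(\mathit{get})
\\[2mm]
\frac{\Gamma\vdash V:\ell\mid\sigma\qquad\Gamma'\vdash W:\delta\mid\sigma'}
 {\Gamma\wedge\Gamma'\vdash (V:=W):t\to\ell\at t'\mid
  \sigma+\sigma'-\cell\ell{\iota\at t}+\cell\ell{\delta\at t'}}\,(\mathit{set})
\\[2mm]
\frac{\Gamma\vdash V:\iota\mid\sigma\qquad\Gamma'\vdash W:\iota'\mid\sigma'
      \qquad\Gamma''\vdash M_k:\tau\mid\sigma''}
 {\Gamma\wedge\Gamma'\wedge\Gamma''\vdash\eq(V,W,M_1,M_2):\tau\mid
  \sigma+\sigma'+\sigma''}\,(\eq)
\\[2mm]
\frac{\Gamma\vdash M_k:t'\to\kappa\mid\sigma}
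 {\Gamma\vdash\op(M_1,\dots,M_n):t\to\kappa\mid\sigma+\op_k\at t}\,(\op)
\\[2mm]
\frac{\Gamma\vdash Q:\varphi\mid\sigma\quad\varphi\le\varphi'}
 {\Gamma\vdash Q:\varphi'\mid\sigma}\,(\le)
\quad
\frac{\Gamma\vdash Q:\varphi\mid\sigma\quad\sigma\le\sigma'}
 {\Gamma\vdash Q:\varphi\mid\sigma'}\,(\mathit{bal})
\quad
\frac{\Gamma\vdash Q:\varphi\mid\sigma+\nu\ell}
 {\Gamma\vdash Q:\varphi\mid\sigma}\,(\nu)
\end{gather*}
\caption{The type assignment system. All intersections must be defined, and
$t<t'$ in the timed rules. In $(\eq)$, $k=1$ if $\iota$ and $\iota'$ are the
same location, and $k=2$ otherwise. In $(\nu)$, $\ell$ does not occur in the
conclusion.}\label{fig:rules}
\end{figure}

The type $t\to\delta\at t'$ describes a computation that starts at time $t$
and, by time $t'$, returns a value whose future uses are $\delta$. Reading a
location withdraws some of the uses of its content. Overwriting requires that
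none be left. The balance of an abstraction includes those of all its future
calls.

\begin{example}
The program
\[B=r\leftarrow\rf I;\ [\lambda x.\ y\leftarrow\rd r;\ r:=x;\ [y]]\]
yields a function that returns its previous argument. Let $\delta$ be an
intersection. We can give $B$ the type
\[0\to\big((\delta\at2\to\omega\at4)\wedge(\omega\at5\to\delta\at7)\big)\at1 .\]
The allocation and the two calls contribute, in this order,
\[
\big(\nu\ell+\cell\ell{\omega\at1}\big)
+\big(\cell\ell{\delta\at4}-\cell\ell{\omega\at2}\big)
+\big(\cell\ell{\omega\at7}-\cell\ell{\delta\at5}\big)\ \le\ \nu\ell .
\]
By $(\mathit{bal})$ and $(\nu)$, $B$ has this type with balance $0$, and the
location has left no trace. The second conjunct is true only because the first
call takes place. This is why subtyping cannot drop conjuncts.
\end{example}

A \emph{core} derivation uses neither $(\mathit{bal})$ nor $(\nu)$. Its balance
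is the sum of the contributions of its timed rules.

\begin{lemma}\label{lem:core}
$\Gamma\vdash Q:\varphi\mid\sigma$ has a derivation of size $n$ if and only if
some $\Gamma\vdash Q:\varphi\mid\sigma_0$ has a core derivation of size $n$,
where $\sigma_0\le\sigma+\nu H$ for a finite set $H$ of locations not occurring
in the first judgment.
\end{lemma}
\begin{proof}
From right to left, apply $(\mathit{bal})$ and then $(\nu)$ repeatedly. The
converse is by induction. Derivations are closed under permutations of
locations, so the sets $H$ obtained for the premises can be made pairwise
disjoint and foreign to the conclusion. Take their union, adding $\ell$ in the
case of $(\nu)$. The cases $(\mathit{bal})$ and $(\nu)$ are then immediate.
Every other rule adds up the balances of its premises and a fixed element, so
it can be applied to the core derivations.
\end{proof}

\begin{lemma}[Matching]\label{lem:match}
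Let $X$ and $Y$ be finite multisets of cells. Then $\sum X\le\sum Y$ if and
only if there is an injection $\mu:Y\to X$ with $\mu(c)\le c$ for all $c$, such
that every cell outside its image is inert.
\end{lemma}
\begin{proof}
Sufficiency is clear. Conversely, we have an equality of multisets
$X+\{c'_j\}_j=Y+Z+\{c_j\}_j$, with $c_j\le c'_j$ and $Z$ inert. Fix a bijection
witnessing it. Start at an element of $X$ and cross to the right-hand side; on
reaching some $c_j$, continue from $c'_j$. By injectivity, these paths neither
cycle nor merge. They define an injection from $X$ to $Y+Z$ along which cells
increase, and it is onto by counting. Its inverse restricts to $\mu$, and a
cell below an inert cell is inert.
\end{proof}

\section{Type interpretation}\label{sec:interp}

We now describe the typings that a context can check. They transcribe finite
dialogues between a term and its environment, in which the shared part of the
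heap changes hands at every move.

An \emph{atom} $b$ is a location or a name. A \emph{move} is a triple
$(\call f,b,s)$ or $(\ret,b,s)$, where $f$ is a name and $s$ is a finite map
from locations to atoms. Among $b$ and the values of $s$, the locations must
lie in $\dom s$, and the names are said to be \emph{introduced} by the move. We
reserve a name $f_0$ for the term itself and a name $z$ for a parameter.

\begin{definition}[Plays]
A \emph{play} is a sequence $p=m_1\dots m_{2n}$ of moves, where $m_i$ has atom
$b_i$ and store $s_i$, satisfying (P1)--(P3). Odd moves are \emph{inputs}, even
moves are \emph{outputs}, and $s_0=\emptyset$.
\begin{itemize}
\item[(P1)] No name is introduced twice, even within a move, and $f_0,z$ are
not introduced. The \emph{own} names are $f_0$ and those introduced by outputs.
The \emph{foreign} names are $z$ and those introduced by inputs. Inputs call
own names, outputs call foreign names, and a name other than $f_0,z$ is called
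only after the move that introduces it.
\item[(P2)] Calls and returns form a balanced sequence of brackets. We write
$j^*$ for the position of the return matching a call $m_j$.
\item[(P3)] If $m_i$ is an input, then $\dom s_i\supseteq\dom s_{i-1}$, and no
location of the difference occurs before $m_i$.
\end{itemize}
The play is \emph{observable} if it never calls $z$ and, for every $i$,
\begin{itemize}
\item[(P4)] $\dom s_i$ consists of the locations reachable through $s_i$, in
zero or more steps, from $\dom s_{i-1}$ and from $b_i$.
\end{itemize}
$\New(p)$ is the set of locations whose first occurrence in $p$ is in an
output.
\end{definition}

\begin{definition}[The typing of a play]
Given $p$, put $\delta(\ell)=\ell$, $\delta(f)=\delta^0(f)$ and
\begin{gather*}
\delta^i(f)=\bigwedge\{\kappa_j\to\kappa_{j^*}\mid j>i,\ m_j\text{ calls }f\},
\qquad \kappa_j=\delta(b_j)\at j,\\
S_j=\sum_{\ell\in\dom s_j}\cell\ell{\delta(s_j(\ell))\at j},
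\qquad \sigma_p=\nu\New(p)+\sum_{j}(-1)^jS_j .
\end{gather*}
This is well founded, since $\kappa_j$ depends only on the $\kappa_k$ with
$k>j$.

A \emph{record} for $p$ is a tuple $\vec u=(u_1,\dots,u_n)$ of words of
actions. A \emph{stamping} of $\vec u$ is a balance $\alpha=\sum_k a_k\at t_k$,
where $a_1a_2\cdots=u_1\cdots u_n$, the $t_k$ increase strictly, and the
letters of $u_j$ get times in $[2j-1,2j)$. Let $W$ be a source abstraction with
no free variable other than $z$. Then $\TT(W,p)$ is the set of records with a
stamping $\alpha$ such that
\begin{equation}\label{eq:typing}
z:\delta(z)\vdash W:\delta(f_0)\mid\sigma_p+\alpha .
\end{equation}
If $p$ is observable, the assumption $z:\omega$ is irrelevant for closed $W$,
and we call $(\delta(f_0),\sigma_p+\alpha)$ an \emph{observable typing}.
\end{definition}

\begin{example}
The observable play
\[(\call f_0,\ell,\ell\mapsto g_1)\,(\call g_1,\ell,\ell\mapsto g_2)\,
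(\ret,\ell,\ell\mapsto g_3)\,(\ret,\ell,\ell\mapsto g_4)\]
gives the type $\ell\at1\to\ell\at4$ and the balance
\[-\cell\ell{(\ell\at2\to\ell\at3)\at1}+\cell\ell{\omega\at2}
-\cell\ell{\omega\at3}+\cell\ell{\omega\at4}.\]
This is a typing of $\lambda x.(\rd x)\,x$. The first two cells come from
$(\mathit{get})$ and the last two from $(\mathit{bal})$.
\end{example}

\begin{definition}[Meaning of a value]\label{def:sem}
For a closed source abstraction $V$, an observable play $p$ with $2n$ moves,
and words $\vec v=(v_0,\dots,v_n)$, put
\[\Sem V(p,\vec v)=\sum_{\vec u\in\TT(V,p)}\wt(v_0u_1v_1\cdots u_nv_n).\]
\end{definition}

The words $\vec v$ stand for actions of the context. If $\Sigma=\emptyset$ and
we observe convergence, $\Sem V$ amounts to the set of observable typings of
$V$. The definition refers only to the type system. The following machine says
what the typings are intended to mean.

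\begin{definition}[Machine]
A \emph{passive} state $(\rho,K,h)$ consists of a finite map $\rho$ from own
names to values other than locations, a stack $K$ of frames, and a heap. An
\emph{active} state $(\rho,K,h,M)$ also has a computation, and may reduce
$(M,h)$. The other transitions are moves:
\[
\begin{array}{lrcl}
\text{input }(\call f,b,s):&(\rho,K,h)&\to&(\rho,K,h\uplus s,[b]\star\rho(f))\\
\text{input }(\ret,b,s):&(\rho,K{\cdot}E,h)&\to&(\rho,K,h\uplus s,E\{[b]\})\\
\text{output }(\call g,b,s):&(\rho,K,h\uplus s\theta,E\{[b\theta]\star g\})
 &\to&(\rho\uplus\theta,K{\cdot}E,h)\\
\text{output }(\ret,b,s):&(\rho,K,h\uplus s\theta,[b\theta])
 &\to&(\rho\uplus\theta,K,h).
\end{array}
\]
Here $\theta$ maps the names introduced by the move to values other than
locations.

A multiset of locations is \emph{admissible} for $p$ if it has no repetitions
and those of its elements that occur in $p$ lie in $\New(p)$. A \emph{partial
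run} of $W$ along $p$ is a sequence of transitions from
$(f_0\mapsto W,\varepsilon,\emptyset)$ whose moves form a prefix of $p$ and
whose allocated locations are admissible. It is a \emph{run} if it performs all
of $p$. In the record of a run, $u_j$ lists the actions performed between
$m_{2j-1}$ and $m_{2j}$. The set of records of runs is $\RR(W,p)$.
\end{definition}

\begin{lemma}\label{lem:own}
After a partial run, let $L$ be the set of locations in its moves and $A$ the
set of allocated locations. Then $L\cap\New(p)\subseteq A$, and every location
in the state belongs to $L\cup A$. The heap has domain $L\cup A$ if the state
is active, and $(L\cup A)\setminus\dom s_i$ if it is passive after $m_i$.

Hence a passive state can perform the next input of $p$, and any location that
can be added to $A$ admissibly is fresh.
\end{lemma}
\begin{proof}
By induction. An output takes its cells from the heap, so its locations outside
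$L$ belong to $A$. By (P3), an input gives back the locations of the preceding
output. Its other locations are outside $L$, and by admissibility outside $A$.
Reductions clearly preserve the statement. Finally, a location $\ell\notin A$
that can be added admissibly is not in $L$, as it would then lie in
$L\cap\New(p)$.
\end{proof}

\section{Type invariance}\label{sec:inv}

All derivations in this section are core derivations. Consecutive uses of
$(\le)$ can be merged, so a derivation ends with the rule for the head
constructor of its subject, followed by one use of $(\le)$. We refer to this as
\emph{generation}.

It follows that, in contexts of given shapes, all the types of a value have the
same shape, the \emph{shape of the value}. A value has its shape as a type. A
derivation of this fact is \emph{trivial}: its context is inert, and its
balance and size are $0$. Also, by induction, a variable that is not free in
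the subject has an inert type, and can be removed from or added to the context.

A derivation \emph{splits} into others if its context is the intersection of
theirs, and its balance and size are the sums of theirs. \emph{Merging} is the
reverse operation, for contexts of the same shapes. Put
$E^\lambda=\lambda y.E\{[y]\}$ with $y$ fresh.

\begin{lemma}[Splitting and substitution]\label{lem:split}
The following splittings, and the reverse mergings, are always possible.
\begin{enumerate}
\item $V:\delta\wedge\delta'$ splits into $V:\delta$ and $V:\delta'$.
\item $Q[V/x]:\varphi$ splits, for some $\delta$, into $V:\delta$ and
$Q:\varphi$, the latter with the extra assumption $x:\delta$.
\item $E\{M\}:t\to\kappa'$ splits, for some $\kappa$, into $M:t\to\kappa$ and
$E^\lambda:\kappa\to\kappa'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For location types all three derivations are trivial. Otherwise, the
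subtypes of $\delta\wedge\delta'$ are the intersections of a subtype of
$\delta$ with a subtype of $\delta'$. So we divide, or unite, the assumption of
$(\mathit{var})$ or the premises of $(\lambda)$.

(2) By induction on $Q$. If $Q=x$, use the fact that $x:\delta$ yields
$x:\varphi$ exactly when $\delta\le\varphi$. If the rule for $Q\neq x$ has no
premises, $\delta$ is the shape of $V$. Otherwise the induction hypothesis
associates a type $\delta_j$ of $V$ with each premise, and (1) applies to
$\delta=\bigwedge_j\delta_j$.

(3) By induction on $E$. The term $\lambda y.[y]$ has type $\kappa\to\kappa'$
exactly when $\kappa\le\kappa'$, with inert context, balance $0$ and size $0$.
For $E\star V$, generation separates a derivation of $V:\kappa''\to\kappa'$
both from that of $E\{M\}\star V$ and from that of $(E\star V)^\lambda$. What
remains is $E\{M\}:t\to\kappa''$ and $E^\lambda:\kappa\to\kappa''$,
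respectively.
\end{proof}

\begin{corollary}\label{cor:beta}
$[V]\star\lambda x.M$ and $M[V/x]$ have the same contexts, types and balances
in core derivations. The size for the first exceeds that for the second by one.
\end{corollary}
\begin{proof}
By generation, a derivation of $[V]\star\lambda x.M:t\to\kappa$ amounts to one
rule $(\star)$ and derivations of $V:\delta$ and of $M:t'\to\kappa$ under
$x:\delta$, for some $\delta$ and $t'\ge t$. Apply Lemma~\ref{lem:split}(2) and
$(\le)$.
\end{proof}

No typing rule compares the times used in different calls. A derivation might
therefore seem able to schedule two accesses simultaneously, or to justify a
read by a write in a call that never happens. A conservation law excludes this.

Let $\one_t$ be the indicator function of $[t,\infty)$. Define integer-valued
functions of time by
\begin{gather*}
\ld\ell=0,\qquad
\ld{\textstyle\bigwedge_j(\kappa_j\to\kappa'_j)}
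 =\textstyle\sum_j(\ld{\kappa'_j}-\ld{\kappa_j}),\\
\ld{\delta\at t}=\ld\delta-\one_t,\qquad
\ld{t\to\kappa}=\one_t+\ld\kappa .
\end{gather*}
Put $\ld\Gamma=\sum_x\ld{\Gamma(x)}$. On balances, $\ld\cdot$ is the additive
map that sends $\cell\ell{\delta\at t}$ to $\ld\delta$ and the other generators
to $0$. By induction, $\ld\cdot$ is monotone on types for the pointwise order.
It vanishes on inert types, so it is monotone on balances too.

\begin{lemma}[Conservation]\label{lem:cons}
In a derivation of $\Gamma\vdash Q:\varphi\mid\sigma$, the indicator functions
of the intervals of the timed rules have sum at most
$\ld\varphi+\ld\sigma-\ld\Gamma$.
\end{lemma}
\begin{proof}
Compare the last quantity for the conclusion of a rule with its sum over the
premises. For $(\mathit{var})$, $(\mathit{loc})$, $(\lambda)$,
$(\mathit{unit})$, $(\star)$ and $(\eq)$ they are equal. The rule $(\le)$ can
only increase it. Each timed rule increases it by $\one_t-\one_{t'}$. For
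instance, the increase in $(\mathit{get})$ is
$\one_t+\ld\delta-\one_{t'}-\ld{\delta\wedge\delta'}+\ld{\delta'}$.
\end{proof}

We now type machine states. Fix a play $p$ with $2n$ moves, and a state reached
by a partial run with moves $m_1\dots m_i$. Let $j_1<\dots<j_d$ be the
positions of the \emph{pending} calls, those not yet returned. They are
alternately inputs and outputs. The stack is $E_1\cdots E_{\lfloor
d/2\rfloor}$, where $E_k$ was pushed by $m_{j_{2k}}$. The free variables of the
state are foreign names.

\begin{definition}[Certificate]
A \emph{certificate} for this state is a family of derivations of
\begin{itemize}
\item $\rho(f):\delta^i(f)$, for each $f\in\dom\rho$;
\item $h(\ell):\gamma_\ell$, for each $\ell\in\dom h$ and some type
$\gamma_\ell$;
\item $E_k^\lambda:\kappa_{j_{2k}^*}\to\kappa_{j_{2k-1}^*}$, for each frame;
\item $M:t\to\kappa_{j_d^*}$ if the state is active, for some $t\ge i$ called
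the \emph{clock}.
\end{itemize}
Write the sum of their balances as $\sigma^c+\nu B+\alpha$, where $\sigma^c$
consists of cells and $\alpha$ of timed actions. We require:
\begin{itemize}
\item[(C1)] the intersection of the contexts consists of the assumptions
$g:\delta^i(g)$, for $z$ and the foreign names introduced so far;
\item[(C2)] $\sum_{\ell\in\dom h}\cell\ell{\gamma_\ell\at0}+\sigma^c
\le\sum_{k>i}(-1)^kS_k$.
\end{itemize}
The \emph{residue} is $\nu B+\alpha$, and the \emph{size} is the sum of the
sizes.
\end{definition}

We call $\cell\ell{\gamma_\ell\at0}$ the \emph{heap cell} of $\ell$. The
\emph{supplies} are the heap cells, the cells added by timed rules, and the
cells of $S_k$ for odd $k>i$. The \emph{demands} are the cells subtracted by
timed rules, and the cells of $S_k$ for even $k>i$. By Lemma~\ref{lem:match},
(C2) says that each demand is \emph{served} by its own supply, lying below it,
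and that the remaining supplies are inert. By (C1), names have shape $\omega$.
So a value of the state with type $\ell$ is $\ell$, and one with an
intersection type is not a location.

\begin{lemma}[Timing]\label{lem:time}
In a certificate with clock $t$:
\begin{enumerate}
\item $t\le i+1$, and the intervals of the timed rules are pairwise disjoint
subsets of $[t,i+1)\cup[i+2,i+3)\cup\cdots$;
\item a demand $\cell\ell{\delta\at t}$ is served by the heap cell of $\ell$,
so that $\ell\in\dom h$ and $\gamma_\ell\le\delta$;
\item \textup{(C2)} still holds if the time $0$ of any heap cells is raised to
times at most $t$.
\end{enumerate}
A certificate with $i=2n$ has residue $0$ and size $0$.
\end{lemma}
\begin{proof}
Let $f$ and $g$ range over the own and foreign names available after $m_i$, and
put
\[
X_i=\sum_f\ld{\delta^i(f)}-\sum_g\ld{\delta^i(g)}
+\sum_{j\text{ pending}}(-1)^{j^*}\ld{\kappa_{j^*}}
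+\sum_{k>i}(-1)^k\ld{S_k}.
\]
Add the inequalities of Lemma~\ref{lem:cons} over the certificate, and use
(C1), (C2) and monotonicity. The indicator functions of all the intervals then
have sum at most $\one_t+X_i$ in an active state, and at most $X_i$ in a
passive one.

Clearly $X_{2n}=0$. We compute $X_{k-1}-X_k$. If $m_k$ is a call, the called
name loses the conjunct $\kappa_k\to\kappa_{k^*}$ and $k$ becomes pending. If
it is a return, its call ceases to be pending. In both cases this contributes
$(-1)^k\ld{\kappa_k}$. The last sum contributes $(-1)^k\ld{S_k}$, and the names
introduced by $m_k$ contribute $-(-1)^k(\ld{\delta(b_k)}+\ld{S_k})$. The total
is $-(-1)^k\one_k$. In an active state $i$ is odd, so the bound is
\[\one_t-\one_{i+1}+\one_{i+2}-\dots-\one_{2n}.\]
It is non-negative at time $i+1$, whence $t\le i+1$. It is therefore the
indicator function of a subset of $[t,i+1)\cup[i+2,i+3)\cup\cdots$, which
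proves (1).

By (1), all supplies other than heap cells have time greater than $t$, giving
(2). All demands have time at least $t$, giving (3). If $i=2n$, the bound is
$0$, so there are no timed rules and no demands. Then all $\gamma_\ell$ are
inert, the stack is empty, and all the derivations are trivial.
\end{proof}

Let $\Pi$ and $\Pi'$ be certificates for the source and the target of a
transition, the source coming after $i$ moves. They \emph{fit} if both of the
following hold.
\begin{itemize}
\item The residue of $\Pi$ minus that of $\Pi'$ is $\nu\ell$ if the transition
allocates $\ell$. It is $a\at t$ if the transition performs the action $a$,
where $t\in[i,i+1)$ is earlier than all timed actions of $\Pi'$. Otherwise it
is $0$.
\item The size of $\Pi$ minus that of $\Pi'$ is $1$ for a reduction or an
output call, $-1$ for an input call, and $0$ for a return.
\end{itemize}

\begin{theorem}[Subject reduction and progress]\label{thm:sr}
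Suppose that a partial run has made $i<2n$ moves and allocated $A$. Suppose
that its last state has a certificate with residue $\nu B+\alpha$, where the
multiset $A+B$ is admissible. Then some transition extends the partial run and
reaches a state with a fitting certificate.
\end{theorem}
\begin{proof}
Write $b,s$ for $b_{i+1},s_{i+1}$. In each case, fitting can be read off the
construction.

\emph{Inputs.} A passive state can perform $m_{i+1}$ by Lemma~\ref{lem:own}.
From the axioms we derive $[b]:i+1\to\kappa_{i+1}$ and
$s(\ell):\delta(s(\ell))$, using exactly the assumptions that (C1) requires for
the new names. If the move calls $f$, split off
$\rho(f):\kappa_{i+1}\to\kappa_{(i+1)^*}$ and apply $(\star)$. If it is a
return, merge $[b]$ with the top frame. In (C2), the supplies of $S_{i+1}$ are
replaced by smaller heap cells.

In an active state, $M$ is $[U]$ or $E\{N\}$, where $N$ is $[U]\star V$ or is
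headed by $\mathit{ref}$, $!$, $:=$, $\eq$ or $\op$. Split the derivation of
$E\{N\}$ by Lemma~\ref{lem:split}(3). Note that $V$ is not a location, since it
has an arrow type.

\emph{Untimed reductions.} If $N$ is a $\beta$-redex, use
Corollary~\ref{cor:beta}. If it is an $\eq$, the two inert types are the shapes
of the compared values, so the typed branch is the one selected by reduction.

\emph{Timed reductions.} Let $N:t\to\kappa$ be the conclusion of the timed rule
for $N$, with interval $[t,t')$. The clock is at most $t$, and $E^\lambda$
accepts $\kappa$ by $(\le)$. Merging again, we may assume that the clock is
$t$. We give the reduct of $N$ the type $t'\to\kappa$ and merge it with
$E^\lambda$.
\begin{itemize}
\item For $\op$, take the typed branch. By Lemma~\ref{lem:time}(1), $t<i+1$ and
all other timed rules start later.
\item For $\rf U$, allocate the location $\ell\in B$ of the rule. It is fresh
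by Lemma~\ref{lem:own}. The premise $U:\delta$ types its content.
\item For a read, the subject is $\rd\ell$, and Lemma~\ref{lem:time}(2) gives
$h(\ell):\delta\wedge\delta'$. Split this into $h(\ell):\delta$, for the
result, and $h(\ell):\delta'$, for the heap.
\item For a write, the subject is $\ell:=U$, and Lemma~\ref{lem:time}(2) gives
$\gamma_\ell=\iota$. Replace the trivial derivation for $h(\ell)$ by the
premise $U:\delta$.
\end{itemize}
In the last three cases, the cell added by the rule is replaced by a smaller
heap cell. The demand of the rule, if any, disappears together with the heap
cell that served it. So (C2) is preserved.

\emph{Outputs.} Let $N=[U]\star g$ for a name $g$. By (C1), the axiom for $g$
uses a conjunct $\kappa_k\to\kappa_{k^*}$, where $k>i$ and $m_k$ calls $g$. By
generation and $(\le)$, we obtain $U:\delta(b_k)$ and
$E^\lambda:\kappa_{k^*}\to\kappa_{j_d^*}$. If instead $M=[U]$, put $k=j_d^*>i$;
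again $U:\delta(b_k)$.

In both cases we can apply $(\mathit{unit})$ to $U$ at time $k$, and reassemble
a certificate with clock $k$. Lemma~\ref{lem:time}(1) forces $k=i+1$. By
Lemma~\ref{lem:time}(2), each $\ell\in\dom s$ is in the heap, and
$h(\ell):\delta(s(\ell))$. Thus $U$ and the $h(\ell)$ have the shapes of $b$
and the $s(\ell)$, and the output $m_{i+1}$ can be performed. Their derivations
are trivial if they are locations, and otherwise type the new entries of
$\rho$. The demands of $S_{i+1}$ disappear with the heap cells that served
them.
\end{proof}

Call a certificate \emph{late} if its state is passive or its clock is greater
than $i$.

\begin{theorem}[Subject expansion]\label{thm:se}
If the target of a transition in a run has a late certificate, then its source
has a fitting late certificate.
\end{theorem}
\begin{proof}
Let the source come after $i$ moves, and write $b,s$ for $b_{i+1},s_{i+1}$.

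\emph{Untimed reductions.} Use Corollary~\ref{cor:beta}, or apply $(\eq)$ with
trivial derivations for the compared values.

\emph{Timed reductions.} Let $t'$ be the clock of the target, so that
$i<t'\le i+1$. Choose $t$ with $i<t<t'$. Split off the frame, and type the
redex by its rule with interval $[t,t')$. For $\op$ nothing more is needed, by
Lemma~\ref{lem:time}(1).

In the other cases, let $\gamma_\ell$ be the type, in the target, of the
content of the location concerned. By Lemma~\ref{lem:time}(3), its heap cell
may be replaced in (C2) by $\cell\ell{\gamma_\ell\at t'}$. We let the new rule
add this cell.
\begin{itemize}
\item For $\rf U$ and $\ell:=U$, the derivation of $U:\gamma_\ell$ becomes a
premise. In the second case the old content is typed by its shape $\iota$.
\item For $\rd\ell$, merge the derivation of the result, $h(\ell):\delta$, with
that of $h(\ell):\gamma_\ell$. The content of $\ell$ in the source gets type
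$\delta\wedge\gamma_\ell$.
\end{itemize}
The new demand, if any, is served by the new heap cell.

\emph{Outputs.} The derivations for the new entries of $\rho$, together with
trivial ones for locations, give $b\theta:\delta(b)$ and
$s(\ell)\theta:\delta(s(\ell))$. The latter type the restored part of the heap,
whose heap cells serve the demands of $S_{i+1}$. The former gives
$[b\theta]:i+1\to\kappa_{i+1}$, which suffices for a return. For a call of $g$,
apply $(\star)$ with the assumption $g:\kappa_{i+1}\to\kappa_{(i+1)^*}$, as
(C1) requires, and merge with the top frame. The clock is $i+1$.

\emph{Inputs.} Each name introduced by $m_{i+1}$ occurs once in the target
state, as $b$ or as some $s(\ell)$. By (C1), its whole type is assumed at that
occurrence. Hence $\delta(s(\ell))\le\gamma_\ell$. By Lemma~\ref{lem:time}(3),
the heap cells of $\dom s$ may be replaced in (C2) by the supplies of
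$S_{i+1}$.

Likewise, as the clock is at least $i+1$, the result type of $[b]$ is at least
$\kappa_{i+1}$. For a return, this gives the restored frame its required type.
For a call of $f$, it gives $\rho(f):\kappa_{i+1}\to\kappa_{(i+1)^*}$, which we
merge with $\rho(f):\delta^{i+1}(f)$.
\end{proof}

\section{The characterization theorem}\label{sec:char}

\begin{theorem}[Characterization of runs]\label{thm:char}
For every play $p$, and every source abstraction $W$ with no free variable
other than $z$,
\[\TT(W,p)=\RR(W,p).\]
\end{theorem}
\begin{proof}
A certificate for the initial state is a core derivation of
$z:\delta(z)\vdash W:\delta(f_0)\mid\sigma_0$ in which the cell part of
$\sigma_0$ is below that of $\sigma_p$. Every location of $p$ occurs in
$\sigma_p$, because cells of different $S_j$ have different times and cannot
cancel.

Consider a run. Its last state has a certificate made of trivial derivations.
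By Theorem~\ref{thm:se}, the initial state has a certificate with residue $\nu
A+\alpha$, where $A$ is the set of allocated locations and $\alpha$ is a
stamping of the record. By Lemma~\ref{lem:own}, $A=\New(p)\uplus H$, where no
element of $H$ occurs in $p$. So $\sigma_0\le\sigma_p+\alpha+\nu H$, and
Lemma~\ref{lem:core} gives \eqref{eq:typing}.

Conversely, from \eqref{eq:typing}, Lemma~\ref{lem:core} gives an initial
certificate with residue $\nu B+\alpha$, where $B=\New(p)\uplus H$ is
admissible. Apply Theorem~\ref{thm:sr} repeatedly; fitting keeps $A+B$
constant. The pair (number of remaining moves, size) decreases
lexicographically, so we obtain a run. The final residue is $0$ by
Lemma~\ref{lem:time}. By fitting, $\alpha$ is a stamping of the record of this
run, and a stamping determines its record.
\end{proof}

Let $e$ be the observable play $(\call f_0,g,\emptyset)(\ret,g',\emptyset)$.
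For a computation $P$, put $W_P=\lambda x.(P;[I])$ with $x$ fresh.

\begin{corollary}[Characterization of convergence]\label{cor:conv}
For a program $P$ the following are equivalent:
\begin{enumerate}
\item $P\Downarrow_u$;
\item $(u)\in\TT(W_P,e)$;
\item $\vdash P;[I]:1\to\omega\at2\mid\alpha$ for some stamping $\alpha$ of
$(u)$.
\end{enumerate}
The size of any derivation in \textup{(3)} is the number of steps of the
corresponding evaluation of $P;[I]$.
\end{corollary}
\begin{proof}
A run of $W_P$ along $e$ consists of an input call, a $\beta$-step, a
terminating evaluation of $P;[I]$, and a return. So Theorem~\ref{thm:char}
equates (1) and (2). The typing of $e$ is $\omega\at1\to\omega\at2$ with
$\sigma_e=0$. So Lemma~\ref{lem:core} and generation equate (2) and (3),
preserving sizes. Finally, add up the differences in size along the run
constructed in Theorem~\ref{thm:char}, whose last certificate has size $0$.
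\end{proof}

\section{Full abstraction}\label{sec:fa}

We first show that the observable typings of $W[V/z]$ are determined by the
typings of $W$ and the \emph{observable} typings of $V$.

Each name and move of a play has a \emph{side}. The name $f_0$ is \emph{outer}
and $z$ is \emph{inner}. A call has the side of the name called, a return has
the side of its call, and an introduced name has the side of its move.

\begin{definition}[Interaction]
A play $q$ is an \emph{interaction} if
\begin{itemize}
\item[(I1)] each input but the first has the side of the preceding output;
\item[(I2)] the outer moves form an observable play $\qout$, and the inner
moves form an observable play $\qin$, with $z$ in the role of $f_0$.
\end{itemize}
Thus the inner outputs of $q$ are the inputs of $\qin$. Let $\vec v$ be a
record for $q$ and $\vec u$ a record for $\qin$. Place the words of $\vec v$
after the inputs of $q$, and those of $\vec u$ after its inner outputs. Erasing
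the inner moves leaves a record $\vec v\bowtie_q\vec u$ for $\qout$.

For an observable play $p$, let $\mathcal Q_p$ be a set of representatives of
the interactions with $\qout=p$, up to renaming of the atoms other than $f_0$,
$z$ and those of $p$.
\end{definition}

\begin{theorem}[Compositionality]\label{thm:comp}
Let $W$ be a source abstraction with no free variable other than $z$, let $V$
be a closed source abstraction, and let $p$ be observable. Then $(q,\vec v,\vec
u)\mapsto\vec v\bowtie_q\vec u$ is a bijection
\[\coprod_{q\in\mathcal Q_p}\TT(W,q)\times\TT(V,\qin)\ \cong\ \TT(W[V/z],p).\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:char} we may replace $\TT$ by $\RR$. Let $\MW$ be the
machine for $W$, and $\MV$ the machine for $V$, with $z$ in the role of $f_0$.
A \emph{joint run} is a sequence of transitions of three kinds:
\begin{itemize}
\item a reduction of an active machine;
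\item the next move of $p$, made by $\MW$ as an outer move while $\MV$ is
passive;
\item an inner move, output by one machine and input by the other, which
introduces fresh names outside $p$ and satisfies (P4) with respect to the
previous inner move.
\end{itemize}
It must perform all of $p$, and the allocations of the two machines together
must be admissible for~$p$.

\emph{Step 1: a joint run determines an interaction and two runs.}
The following invariants hold along any initial segment.

(a) At most one machine is active, and $\MV$ is active exactly when the last
move of $\MW$ is an inner output. This gives (I1). Moreover, after an output of
$\MW$, its last pending call, if any, has the side of that output. This is
clear after a call. A return restores the pending calls that existed just
before the matching input, and then (I1) and induction apply. So returns match
calls of their own side, and a pending input has the side of the pending call
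just below it, if any.

(b) Each location allocated or received from $p$ so far is in exactly one
place: the heap of $\MW$, the heap of $\MV$, or, when both are passive, the
store of the last outer move. An active machine holds every location that it
has allocated or seen in a move. Indeed, moves only transfer cells. By (a) and
(P4), each input gives back the locations of the preceding output. By
admissibility, no location enters the system twice.

By (b), a location added by an inner input of $\MW$ has stayed in the heap of
$\MV$ since $\MV$ allocated it. One added by an outer input is new to both
machines and is never allocated. One added by an input of $\MV$ is new to the
inner moves, and was allocated by $\MW$ or received from $p$. This gives (P3)
and admissibility for both machines. By (a), no call is pending at the end. So
the moves of $\MW$ form an interaction $q$ with $\qout=p$, and we have runs of
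$W$ along $q$ and of $V$ along $\qin$.

\emph{Step 2: the converse.}
Take such a $q$ and two such runs. Rename the locations allocated by $\MV$ that
do not occur in $\qin$, so that they avoid $q$ and the run of $\MW$. By (I1)
and (P3), if a location first occurs in $\qin$, or in $\qout$, at an input of
$q$, then it has no earlier occurrence in $q$. Hence three sets are pairwise
disjoint: $\New(q)$, $\New(\qin)$, and the set of locations that first occur in
$p$ at an input. The allocations of the two machines together are therefore
admissible for $p$, and the runs interleave to a joint run.

\emph{Step 3: injectivity.}
Take two joint runs with the same sequence of actions. We follow them in
lockstep, maintaining a bijection $\pi$ between the atoms used so far that maps
one joint state to the other and fixes the atoms of past outer moves. A
reduction is determined by the state and the action, up to the choice of a
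fresh location. An output satisfying (P4) is determined by the state and the
previous move of its side, up to the choice of fresh names. In both cases $\pi$
extends. At an outer input, the new atoms are unused in both runs, and we
extend $\pi$ by the identity. At an outer output, both runs make the same move.
By (P4), each of its locations is reached by a path of pointers from its atom
or from a location already fixed, so $\pi$ fixes it too.

The two joint runs thus differ by a renaming that fixes $p$. They have the same
representative in $\mathcal Q_p$, and the same records $\vec v$ and $\vec u$.

\emph{Step 4: the records $\vec v\bowtie_q\vec u$ of joint runs form
$\RR(W[V/z],p)$.}
Each inner name is an own name of one machine, and its value mentions only
older names. Iterating these assignments gives a substitution $\xi$ that
eliminates the inner names.

The \emph{flattening} of a joint state is the following machine state. Its map
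$\rho$ is the outer part of that of $\MW$, and its heap is the union of the two
heaps. List the frames of both stacks in the order in which they were pushed,
followed by the active computation, if any. Plug each item into its predecessor
whenever the latter was pushed by an inner call. The resulting list gives the
stack and the computation. Finally, apply $\xi$ throughout. The initial joint
state flattens to the initial state of $W[V/z]$.

An inner move does not change the flattening. It transfers cells, and replaces
values by names that $\xi$ maps back to them. Besides this, a call replaces
$E\{[b\theta]\star f\}$ by the inner frame $E$ followed by $[b]\star\rho(f)$,
and a return plugs $[b]$ into the last frame, which is inner.

If the active computation calls an inner name or returns to an inner call, an
inner move is available by (b). Only finitely many inner moves can be
consecutive. Indeed, a return shortens a stack, and an inner call of $f$ can be
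followed immediately by no inner move other than a call of the older name
$\rho(f)$.

In every other joint state, the transitions are exactly those of the
flattening. For reductions, this is because $\xi$ replaces names by values
other than locations, and so changes neither the outcome of $\eq$ nor the
applicability of a heap operation. Outer calls correspond because $\xi$ fixes
outer names. Outer returns and inputs correspond by (a). Finally, the cells of
an outer output of the flattening are all held by $\MW$, by (b) and (P4).

So erasing the inner moves turns a joint run into a run of $W[V/z]$ along $p$
with the same actions, and every such run arises in this way.
\end{proof}

An interaction in $\mathcal Q_e$ consists of an observable inner play placed
between the two moves of $e$, and every observable play occurs in this way up
to renaming. Let $P$ be a source computation with no free variable other than
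$z$. Corollary~\ref{cor:conv} and Theorem~\ref{thm:comp} give
\begin{equation}\label{eq:sum}
\obs(P[V/z])=\sum_{q\in\mathcal Q_e}\ \sum_{\vec v\in\TT(W_P,q)}
\Sem V(\qin,\vec v).
\end{equation}
A suitable $P$ isolates any one summand.

\begin{lemma}[Tests]\label{lem:test}
For every observable $p=m_1\dots m_{2n}$ and every $\vec v=(v_0,\dots,v_n)$,
there is a source computation $P$, whose only free variable $z$ occurs once,
such that $\obs(P[V/z])=\Sem V(p,\vec v)$ for all closed source abstractions
$V$.
\end{lemma}
\begin{proof}
The test makes the inputs of $p$ and checks its outputs. It uses a register
$r_b$ for $f_0$ and for each atom $b$ of $p$, and a register $r$ holding the
next check. Put
\[G(w)=\lambda y.\ x\leftarrow\rd r;\ x\,w\,y .\]
The computation $P$ first binds all registers to new references. It stores $z$
in $r_{f_0}$, and $G(r_g)$ in $r_g$ for each name $g$ introduced by an input of
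$p$. It then continues with $\Send_1$. The computations $\Send_i$ and $\Recv_i$
are defined by downward recursion.

For $i=2j+1$, $\Send_i$ first performs the actions of $v_j$. To perform $\op_k$
it runs $\op(\Omega,\dots,[I],\dots,\Omega)$, with $[I]$ in position $k$. If
$j=n$, it ends with $[I]$. Otherwise it continues as follows.
\begin{enumerate}
\item For each location $\ell$ first occurring in $m_i$, run
$x\leftarrow\rf I;\ r_\ell:=x$.
\item For each $\ell\in\dom s_i$, run
$x\leftarrow\rd r_\ell;\ x'\leftarrow\rd r_{s_i(\ell)};\ x:=x'$.
\item Run $r:=\lambda w.[\lambda y.\Recv_{i+1}]$.
\item If $m_i$ is a return, end with $\rd r_{b_i}$. If it calls $f$, end with
$x\leftarrow\rd r_f;\ x'\leftarrow\rd r_{b_i};\ (x\,x')\star G(r)$.
\end{enumerate}
For even $i$, $\Recv_i$ proceeds as follows. Each check is an $\eq$ whose
failing branch is $\Omega$.
\begin{enumerate}
\item Check that $w$ is $r_g$ if $m_i$ calls $g$, and that $w$ is $r$ if $m_i$
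is a return.
\item Run $\Match(y,b_i)$. Then, for each $\ell\in\dom s_i$, run
$x\leftarrow\rd r_\ell;\ x'\leftarrow\rd x;\ \Match(x',s_i(\ell))$.
\item Continue with $\Send_{i+1}$.
\end{enumerate}
A location of $p$ is \emph{known} at a point of this code if it occurs in an
earlier move or has already been matched. By (P4), item~2 can be ordered so
that each $\ell$ is known when its turn comes. The computation $\Match(y,b)$
has three cases.
\begin{itemize}
\item If $b$ is a name, check that $y$ is not a location, by comparing it with
itself, and store $y$ in $r_b$.
\item If $b$ is a known location, check that $y$ equals the content of $r_b$.
\item Otherwise, check that $y$ is a location different from the contents of
the registers of all known locations, and store $y$ in $r_b$.
\end{itemize}

Consider a run of $W_P$ along $q\in\mathcal Q_e$. We claim that, for each odd
$i\le 2n+1$, it reaches $\Send_i$ after inner moves $\pi(m_1\dots m_{i-1})$,
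for an injective renaming $\pi$. At that point, $r_b$ holds $\pi(b)$ for every
location $b$ met so far, and for every name $b$ introduced so far by an output
of $p$. Also, $\rho(\pi(g))=G(r_g)$ for every name $g$ introduced so far by an
input of $p$. The surrounding frame is empty if an inner call is pending, and
is $\square;[I]$ otherwise.

This holds for $i=1$. If it holds for $i<2n$, then $\Send_i$ sets the shared
locations as $s_i$ prescribes. By (P4), the next output is $\pi(m_i)$, for an
extension of $\pi$. The registers are not exported, since no shared location
points to them. The following input calls a function $G(r_g)$ or returns to
$G(r)$, and so starts $\Recv_{i+1}$. Its checks succeed exactly when this input
agrees with $\pi(m_{i+1})$ for an injective extension of $\pi$; by (P4) the
input then has no further cells. This proves the claim. At $\Send_{2n+1}$ no
inner call is pending, so the next move is the outer return.

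Hence $\RR(W_P,q)$ is empty unless $\qin$ is a renaming of $p$. In that case
the run just described exists, on allocating the locations that $q$ prescribes,
and $\RR(W_P,q)=\{\vec v\}$. Now apply Theorem~\ref{thm:char} and
\eqref{eq:sum}.
\end{proof}

Given source computations $M$ and $N$, choose a non-empty list $x_1,\dots,x_k$
containing their free variables. Put
$\widehat M=\lambda x_1.[\lambda x_2.\cdots[\lambda x_k.M]\cdots]$, and
likewise for $\widehat N$.

\begin{theorem}[Full abstraction]\label{thm:fa}
For every signature and every observation,
\[M\lesssim N\iff\Sem{\widehat M}\le\Sem{\widehat N}\text{ pointwise}.\]
In particular, if $\Sigma=\emptyset$ and convergence is observed, then
$M\lesssim N$ if and only if every observable typing of $\widehat M$ is a
typing of $\widehat N$.
\end{theorem}
\begin{proof}
Suppose $M\lesssim N$, and let $P$ be the test for $(p,\vec v)$. The programs
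$P[\widehat M/z]$ and $P[\widehat N/z]$ are $C\{M\}$ and $C\{N\}$ for one
context $C$. So $\Sem{\widehat M}(p,\vec v)\le\Sem{\widehat N}(p,\vec v)$ by
Lemma~\ref{lem:test}.

Conversely, let $C\{M\}$ and $C\{N\}$ be programs. We may assume that $z$ is
fresh. Put $P=C\{z\,x_1\cdots x_k\}$, with $I$ in place of those $x_j$ that $C$
does not bind at its hole. Then $P[\widehat M/z]$ turns into $C\{M\}$ by
contracting $\beta$-redexes. The typing rules depend only on the typings of
subterms. So these two programs have the same typings, by
Corollary~\ref{cor:beta} and Lemma~\ref{lem:core}. By Corollary~\ref{cor:conv},
$\obs(C\{M\})=\obs(P[\widehat M/z])$, and likewise for $N$. Finally, the
right-hand side of \eqref{eq:sum} is monotone in $\Sem V$.
\end{proof}

\begin{remark}
Suppose that $R$ is a continuous commutative semiring and $\wt$ is
multiplicative, as for probability and cost. Then $\vec v$ only contributes the
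factor $\wt(v_0\cdots v_n)$, and may be taken empty. The meaning of a value is
then one coefficient for each observable play, and contexts without operations
suffice to measure it.
\end{remark}

\begin{remark}\label{rem:obs}
Theorem~\ref{thm:fa} would be false with arbitrary typings in place of
observable ones. The terms $\lambda x.\eq(x,x,[x],\Omega)$ and
$\lambda x.(\rd x;[x])$ have runs along the same plays, with the same records,
and so are equivalent. The first has type $\ell\at1\to\ell\at2$ with balance
$0$. By Lemmas~\ref{lem:core} and~\ref{lem:match}, the second does not. This
typing describes a caller that passes $\ell$ but withholds its content, which
no context can do.
\end{remark}

\section{The limits of monadic models}\label{sec:nogo}

Let $\Sigma=\emptyset$, and observe convergence. We show that the construction
used in \cite{dLT,dLT2} cannot be made fully abstract for ML references by
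changing the monad.

\begin{definition}
A \emph{monadic model} consists of a monad $(T,\mathit{unit},\star)$ on a full
subcategory of dcpos and Scott-continuous maps, an object $D$ such that $TD$
has a least element $\bot$, and continuous maps $\Phi:D\to[D\to TD]$ and
$\Psi:[D\to TD]\to D$ with $\Phi\circ\Psi=\mathrm{id}$. Source values are
interpreted in $D$ and source computations in $TD$, as continuous functions of
their free variables, so that
\begin{gather*}
\Sem x\eta=\eta(x),\qquad
\Sem{\lambda x.M}\eta=\Psi(d\mapsto\Sem M\eta[x\mapsto d]),\\
\Sem{\,[V]\,}\eta=\mathit{unit}(\Sem V\eta),\qquad
\Sem{M\star V}\eta=\Sem M\eta\star\Phi(\Sem V\eta).
\end{gather*}
The other constructs may be interpreted in any way. In this section, $\Sem\cdot$
denotes this interpretation.
\end{definition}

\begin{lemma}\label{lem:priv}
Let $M,N\in\{[I],\Omega\}$ and $F=\lambda x.\eq(r,r,\eq(x,r,M,N),M)$, where $r$
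is a variable. Then
\[
F\,r\approx M,\qquad (\rf I;M)\approx M,\qquad
(r\leftarrow\rf I;[F])\approx[\lambda x.N].
\]
\end{lemma}
\begin{proof}
By Theorems~\ref{thm:char} and~\ref{thm:fa}, it suffices to compare runs along
observable plays. Whatever atom replaces $r$, the term $F\,r$ reduces to $M$.
In the other two equations, an allocated location is never returned or stored
in a cell. By (P4) and admissibility, it does not occur in the play. Its
allocation therefore has no visible effect, and no call to $F$ receives it as
argument. So every such call reduces to $N$.
\end{proof}

\begin{theorem}\label{thm:nogo}
A monadic model that identifies contextually equivalent computations also
identifies $[I]$ and $\Omega$. Hence no monadic model is fully abstract, even
equationally.
\end{theorem}
\begin{proof}
Otherwise, we can choose $M,N\in\{[I],\Omega\}$ with $\Sem
M\not\sqsubseteq\Sem N$. Let $F_d$ be the meaning of $F$ when $r$ denotes $d$,
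and put $d_0=\Sem{\lambda x.N}$. By the first equation of
Lemma~\ref{lem:priv}, $\Phi(F_d)(d)=\Sem M$ for every $d\in D$. Since
$\Phi(d_0)(d)=\Sem N$, we get $F_d\not\sqsubseteq d_0$.

Define $k:D\to TD$ by $k(d)=\bot$ if $d\sqsubseteq d_0$, and $k(d)=\Sem M$
otherwise. This map is continuous, because the complement of a principal ideal
is Scott open. The monad laws and the other two equations give
\begin{align*}
\bot=\mathit{unit}(d_0)\star k
&=\big(\Sem{\rf I}\star(d\mapsto\mathit{unit}(F_d))\big)\star k\\
&=\Sem{\rf I}\star(d\mapsto k(F_d))
 =\Sem{\rf I}\star(d\mapsto\Sem M)=\Sem M .
\end{align*}
This contradicts $\Sem M\not\sqsubseteq\Sem N$.
\end{proof}

\section{Discussion and related work}\label{sec:related}

The core syntax, the notation for cells, and the aim of characterizing
convergence by one type come from de'Liguoro and Treglia \cite{dLT}.
Non-idempotent intersections and their use for counting steps go back to de
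Carvalho~\cite{dC} and, for call-by-value, to Ehrhard~\cite{Ehr}. Alves, Kesner
and Ramos~\cite{AKR} apply them to global memory, dividing the uses of a stored
value among its reads. These treatments of the store pass its type from each
computation to the next. Replacing that type by a time and a balance is what
lets private locations disappear.

Verifying a memory by comparing multisets of time-stamped reads and writes is
the idea of offline memory checking, due to Blum et al.~\cite{Blum}. Here the
recorded values are types, which contain times of their own, and
Lemma~\ref{lem:time} shows that the comparison remains sound. Together,
$(\mathit{bal})$ and $(\nu)$ play a role similar to that of Pottier's
anti-frame rule~\cite{Pottier}. Type systems with indexed moves have been used
to present game models of pure calculi~\cite{DHL,DL}. Tsukada and Ong~\cite{TO}
relate plays to non-idempotent types, also without state.

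Fully abstract accounts of typed higher-order references are known from game
semantics~\cite{AHM,MT} and trace semantics~\cite{Laird,JM}. Complete
normal-form bisimilarities exist for untyped calculi with local
state~\cite{SL,BLP}. Our plays and machine are an untyped form of
Laird's~\cite{Laird}, and the proofs of Theorem~\ref{thm:comp} and
Lemma~\ref{lem:test} follow the pattern of composition and definability used in
that tradition. For $\Sigma=\emptyset$, the fact that \emph{runs} determine the
contextual preorder should be credited to that line of work. What is new is
Theorem~\ref{thm:char}: rules that mention neither plays nor a distinction
between public and private locations derive exactly those runs.

Weighted meanings appear in probabilistic games~\cite{DH} and weighted
relational models~\cite{LMMP}. Probabilistic choice has been combined with
local state through logical relations~\cite{BB} and environmental
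bisimulations~\cite{SV}. The generic operational theory of Johann, Simpson and
Voigtl\"ander~\cite{JSV} and the monadic intersection types of Gavazzo, Treglia
and Vanoni~\cite{GTV} cover many algebraic effects, but not local higher-order
store. Theorem~\ref{thm:fa} treats the combination uniformly.

The third equation of Lemma~\ref{lem:priv} adapts the privacy equation of Pitts
and Stark~\cite{PS}. An existential test on functions is known to refute that
equation; see Sabok et al.~\cite{SSSW}, who also show that quasi-Borel spaces
validate it. Theorem~\ref{thm:nogo} observes that the Scott topology always
supplies such a test. It makes no claim about functor categories or other
notions of function space.

The positive results have limits. Full abstraction compares observable typings,
as Remark~\ref{rem:obs} shows it must for these rules, and it treats open terms
through their closures. The tests use the ability of $\eq$ to tell locations
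from functions. Observations are sums over terminating executions, so
must-convergence and the output of infinite executions are not covered.

\section{Conclusion}

Intersection types can describe ML references exactly. Once arrows carry times
and store accesses are added up in a group, a syntax-directed system
characterizes convergence, evaluation length and the contextual preorder, also
in the presence of algebraic operations. No monad on Scott domains achieves the
last of these. Since the rules already allow accesses made by different calls
to interleave, control operators and shared-memory concurrency are natural
cases to examine next.

\begin{thebibliography}{99}\small
\bibitem{AHM} S.~Abramsky, K.~Honda, G.~McCusker. A fully abstract game
semantics for general references. LICS 1998.
\bibitem{AKR} S.~Alves, D.~Kesner, M.~Ramos. Quantitative global memory.
WoLLIC 2023, LNCS 13923, 53--68.
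\bibitem{BCD} H.~Barendregt, M.~Coppo, M.~Dezani-Ciancaglini. A filter lambda
model and the completeness of type assignment. \emph{J. Symb. Log.}
48(4):931--940, 1983.
\bibitem{BLP} D.~Biernacki, S.~Lenglet, P.~Polesiuk. A complete normal-form
bisimilarity for state. FoSSaCS 2019.
\bibitem{BB} A.~Bizjak, L.~Birkedal. Step-indexed logical relations for
probability. FoSSaCS 2015. arXiv:1501.02623.
\bibitem{Blum} M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan, M.~Naor. Checking the
correctness of memories. \emph{Algorithmica} 12:225--244, 1994.
\bibitem{CDS} S.~Catozi, U.~Dal Lago, T.~Sekiyama. When types intersect and
effects get handled. arXiv:2606.09526, 2026.
\bibitem{DH} V.~Danos, R.~Harmer. Probabilistic game semantics. \emph{ACM
Trans. Comput. Log.} 3(3):359--382, 2002.
\bibitem{DP} R.~Davies, F.~Pfenning. Intersection types and computational
effects. ICFP 2000.
\bibitem{dC} D.~de Carvalho. Execution time of $\lambda$-terms via denotational
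semantics and intersection types. \emph{Math. Struct. Comput. Sci.}
28(7):1169--1203, 2018.
\bibitem{dLT} U.~de'Liguoro, R.~Treglia. Intersection types for a computational
lambda-calculus with global store. \emph{Fundamenta Informaticae} 194(3), 2025.
arXiv:2104.01358.
\bibitem{dLT2} U.~de'Liguoro, R.~Treglia. From semantics to types: the case of
the imperative $\lambda$-calculus. MFPS 2021. arXiv:2112.14053.
\bibitem{DGR} M.~Dezani-Ciancaglini, P.~Giannini, S.~Ronchi Della Rocca.
Intersection, universally quantified, and reference types. CSL 2009.
\bibitem{DHL} P.~Di Gianantonio, F.~Honsell, M.~Lenisa. A type assignment
system for game semantics. \emph{Theor. Comput. Sci.} 398, 2008.
\bibitem{DL} P.~Di Gianantonio, M.~Lenisa. Innocent game semantics via
intersection type assignment systems. CSL 2013, LIPIcs 23, 231--247.
\bibitem{Ehr} T.~Ehrhard. Collapsing non-idempotent intersection types.
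CSL 2012.
\bibitem{GTV} F.~Gavazzo, R.~Treglia, G.~Vanoni. Monadic intersection types,
relationally. ESOP 2024. arXiv:2401.12744.
\bibitem{JM} G.~Jaber, A.~S.~Murawski. Complete trace models of state and
control. ESOP 2021. arXiv:2101.08491.
\bibitem{JSV} P.~Johann, A.~Simpson, J.~Voigtl\"ander. A generic operational
metatheory for algebraic effects. LICS 2010.
\bibitem{Laird} J.~Laird. A fully abstract trace semantics for general
references. ICALP 2007, 667--679.
\bibitem{LMMP} J.~Laird, G.~Manzonetto, G.~McCusker, M.~Pagani. Weighted
relational models of typed lambda-calculi. LICS 2013.
\bibitem{Moggi} E.~Moggi. Notions of computation and monads. \emph{Inf.
Comput.} 93(1):55--92, 1991.
\bibitem{MT} A.~S.~Murawski, N.~Tzevelekos. Game semantics for good general
references. LICS 2011.
\bibitem{PS} A.~M.~Pitts, I.~Stark. Observable properties of higher order
functions that dynamically create local names, or: What's new? MFCS 1993.
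\bibitem{Pottier} F.~Pottier. Hiding local state in direct style: a
higher-order anti-frame rule. LICS 2008.
\bibitem{SSSW} M.~Sabok, S.~Staton, D.~Stein, M.~Wolman. Probabilistic
programming semantics for name generation. POPL 2021. arXiv:2007.08638.
\bibitem{SV} D.~Sangiorgi, V.~Vignudelli. Environmental bisimulations for
probabilistic higher-order languages. POPL 2016.
\bibitem{SL} K.~St{\o}vring, S.~B.~Lassen. A complete, co-inductive syntactic
theory of sequential control and state. POPL 2007.
\bibitem{TO} T.~Tsukada, C.-H.~L.~Ong. Plays as resource terms via
non-idempotent intersection types. LICS 2016.
\end{thebibliography}

\end{document}
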